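\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\db}{\bar\partial}

\begin{document}
\title{Stability of periodic minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every $n\geq 14$ we construct stable $n$-periodic minimal surfaces in $\R^n$ which are not holomorphic. If the quotient by the period lattice has genus $g$, then any such surface satisfies $n\leq 2g-3$, and this bound is attained for every $g\geq 10$.
\end{abstract}
\maketitle

\section{Introduction}
Holomorphic curves in $\C^m$ are stable minimal surfaces. The stable Bernstein problem in higher codimension, studied since the work of Micallef \cite{Micallef84}, asks when the converse holds. Its periodic case is the following.

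\begin{question}\label{Q}
Let $f:\Sigma\to \R^n/\Lambda$ be a full minimal immersion of a closed oriented surface in a flat torus. If the lift of $f$ to $\R^n$ is stable, is $f$ holomorphic?
\end{question}

Here $f$ is \emph{full} if its image lies in no translate of a proper subtorus, and \emph{holomorphic} if it is so for some constant orthogonal complex structure on $\R^n$. The lift is stable exactly when $f$ remains stable on every finite cover of the torus (Lemma \ref{l-F}). There are no counterexamples
\begin{enumerate}
\item if $n=3$ (cf. \cite{dCP79} and \cite{FCS80}),
\item if $n=4$ (cf. \cite{Micallef84}), or
\item if $\Sigma$ is hyperelliptic (cf. \cite{Micallef86}).
\end{enumerate}
In these cases it is enough that $f$ itself be stable. This is not enough in general: Arezzo and Micallef \cite{AM00} found stable non-holomorphic surfaces in flat tori, for instance of genus $g\geq 4$ in dimension $2g$. Arezzo, Micallef and Pirola \cite{AMP02} found examples in Euclidean space, but these have finite total curvature and so are not periodic. Fraser and Schoen \cite{FS23} showed that stability on all finite covers does force a complete surface of genus one and finite total curvature to be holomorphic.

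Our main result answers Question \ref{Q} in the negative.

\begin{theorem}\label{T-1}
Let $n\geq 14$ and let $\Lambda\subset\R^n$ be any lattice. There is a connected, oriented, properly immersed, $\Lambda$-periodic minimal surface in $\R^n$ which is stable and not holomorphic. If $n\geq 17$ is odd, it can be taken to be embedded.
\end{theorem}

To our knowledge these are the first such surfaces in any dimension. A full minimal surface of genus $g$ satisfies $n\leq 2g$. We also determine how small $2g-n$ must be for the answer to be positive.

\begin{theorem}\label{T-2}
Let $\Sigma$ be a closed oriented surface of genus $g$.
\begin{enumerate}
\item If $n\geq 2g-2$, then every full minimal immersion of $\Sigma$ in a flat $n$-torus with stable lift is holomorphic.
\item If $g\geq 10$ and $2g-6\leq n\leq 2g-3$, then $\Sigma$ has a full, non-holomorphic minimal immersion in a flat $n$-torus with stable lift. For $n=2g-3$ it can be taken to be an embedding.
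\end{enumerate}
\end{theorem}

In particular, the surfaces of \cite{AM00} with $n\geq 2g-2$ become unstable on a finite cover of the torus. We do not decide Question \ref{Q} for $5\leq n\leq 13$. We also make no claim about covers of $\Sigma$ that are not induced by covers of the torus; these are allowed in \cite{FS23}.

As in \cite{AM00}, we perturb a holomorphic curve. The difficulty is that one perturbation must work on all the covers at once. The Fourier transform replaces the covers by a compact torus of flat line bundles. We prove a vanishing theorem on this torus, and deduce an estimate which stays uniform at the trivial bundle, where translations give Jacobi fields. For the latter we use the first order argument of generic vanishing theory \cite{GL87}. The number $3$ in the bound $n\leq 2g-3$ is the least dimension of a torus in which $\Sigma$ embeds.

\section{Preliminaries}
\subsection{Notation}
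Throughout, $\Sigma$ is a closed connected oriented surface of genus $g$ with Teichm\"uller space $\mathcal T$. The Riemann surface given by $\tau\in\mathcal T$ is $C_\tau$, or simply $C$, and $K$ is its canonical bundle.

A closed real $1$-form $\eta$ defines the flat unitary connection $d+2\pi i\eta$ on the trivial bundle. This identifies ${\rm Pic}^0(C)$ with
$$\mathbb J=H^1(\Sigma,\R)/H^1(\Sigma,\Z).$$
For $P\in\mathbb J$ we write $d=\partial+\db$ for its flat connection. Smooth sections $s$ of $P$ satisfy $\|\partial s\|=\|\db s\|$, where $\|\cdot\|$ is the $L^2$ norm. By Abel's theorem, $\mathcal O(y-x)$ is the class of the form $\eta$ for which
\begin{equation}\label{e-abel}
\int_\Sigma\eta\wedge\theta=\pm\int_x^y\theta\qquad\text{for all harmonic $1$-forms }\theta,
\end{equation}
with a universal sign. The image in $\mathbb J$ of a rational subspace $W\subset H^1(\Sigma,\R)$ is a compact subtorus $\T_W$.

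Let $f:\Sigma\to\R^n/\Lambda$ be a full minimal immersion, with the induced complex structure on $\Sigma$. Then $\alpha=\partial f$ is a $\C^n$-valued holomorphic $1$-form without zeros, and $\alpha\cdot\alpha=0$. Here the dot is the complex bilinear extension of the Euclidean product. The map $f$ is holomorphic if and only if the values of $\alpha$ span an isotropic subspace, that is,
\begin{equation}\label{e-hol}
\alpha(x)\cdot\alpha(y)=0\qquad\forall x,y\in\Sigma.
\end{equation}
Indeed, the eigenspaces of an orthogonal complex structure are isotropic. Conversely, if the span $E$ is isotropic, then $\C^n=E\oplus\bar E$ by fullness, and we let the complex structure act by $i$ on $E$.

The components of $df$ span a rational $n$-dimensional subspace $W(f)\subset H^1(\Sigma,\R)$. The periods of $df$ form a lattice $\Lambda_f\subset\Lambda$, whose character group is $\T_{W(f)}$. Let $\hat\Sigma\to\Sigma$ be the connected cover with group $\Lambda_f$. The {\bf lift} of $f$ is the induced map $\hat f:\hat\Sigma\to\R^n$. It is a complete proper minimal immersion, and it is {\bf periodic} (that is, equivariant) for $\Lambda_f$ and its sublattices. It is {\bf stable} if the second variation of area is non-negative for all compactly supported variations.

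\subsection{Second variation}
Let $p$ and $\bar p$ be the pointwise Hermitian projections of $\C^n$ onto the lines spanned by $\alpha$ and $\bar\alpha$. For a real vector field $s$ along $f$, let $S$ be the tangential part of $ds$, viewed as an endomorphism of the tangent plane. The second derivative of the area element of $f+ts$ is $|(ds)^\perp|^2+2\det S$. We have $2\det S=|S|^2-2|S''|^2$, where $S''$ is the antilinear part of $S$. Hence the second variation of area is
$$Q(s)=\int |ds|^2-2|p\db s|^2-2|\bar p\partial s|^2 .$$
The same formula gives the Hermitian extension of $Q$ to $\C^n$-valued fields. It also defines a Hermitian form $Q_P$ on smooth sections of $P\otimes\C^n$, for each $P\in\mathbb J$, and
\begin{equation}\label{e-Q}
\tfrac12Q_P(s)=\|\db s\|^2-\|p\db s\|^2-\|\bar p\partial s\|^2 .
\end{equation}
This is a form of Micallef's formula \cite{Micallef84}, twisted by a flat bundle as in \cite{FS23}.

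Fix a conformal metric on $C$. By a {\bf harmonic $P$-valued Beltrami differential} we mean the harmonic representative of a class in $H^1(K^{-1}\otimes P)$. We will normalize variations by adding tangential fields (cf. \cite{EM08}).

\begin{lemma}\label{l-gauge}
To prove $Q_P\geq0$ it suffices to consider sections $s$ with
$$p\db s=\mu\alpha\qquad{\rm and}\qquad p\db\bar s=\nu\alpha,$$
where $\mu$ and $\nu$ are harmonic Beltrami differentials with values in $P$ and $P^{-1}$ respectively.
\end{lemma}
\begin{proof}
Since $\alpha$ has no zeros, these equations define smooth Beltrami differentials $\mu,\nu$ for any $s$. Note that $p\db\bar s$ is the conjugate of $\bar p\partial s$. Let $X$ be a smooth section of $K^{-1}\otimes P$. Then $\db(\alpha(X))=(\db X)\alpha$, and $\bar p\partial(\alpha(X))=0$ because $\alpha\cdot\alpha=0$. Thus adding $\alpha(X)$ to $s$ changes $\mu$ by $\db X$, and changes neither $\nu$ nor
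$$\tfrac12Q_P(s)=\|(1-p)\db s\|^2-\|\bar p\partial s\|^2.$$
So we can make $\mu$ harmonic. Since $Q_P(s)=Q_{P^{-1}}(\bar s)$, the same operation on $\bar s$ then makes $\nu$ harmonic without changing $\mu$.
\end{proof}

\subsection{Fourier transform}
The next lemma is standard Floquet theory (cf. \cite{Kuchment93}).

\begin{lemma}\label{l-F}
The following are equivalent:
\begin{enumerate}
\item $\hat f$ is stable;
\item $Q_P\geq0$ for all $P\in\T_{W(f)}$;
\item the pull-back of $f$ to every finite cover of $\R^n/\Lambda$ is stable.
\end{enumerate}
\end{lemma}
\begin{proof}
Sections of $P\in\T_{W(f)}$ are functions on $\hat\Sigma$ which transform by a character $\chi$ of $\Lambda_f$. If $s$ has compact support on $\hat\Sigma$, put $s_\chi=\sum_{\lambda\in\Lambda_f}\chi(\lambda)^{-1}\lambda^*s$. Parseval's identity gives $Q(s)=\int Q_\chi(s_\chi)\,d\chi$, so (2) implies (1).

Conversely, let $s$ transform by $\chi$. Choose a real function $0\neq\psi\in C_c^\infty(\R^n)$ and put $\psi_R=\psi(\hat f/R)$. We have $d(\psi_Rs)=\psi_R\,ds+O(R^{-1})$, and the support of $\psi_R$ meets $O(R^n)$ fundamental domains. Therefore $R^{-n}Q(\psi_Rs)$ converges to a positive multiple of $Q_\chi(s)$, and (1) implies (2).

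The components of the surfaces in (3) are the quotients of $\hat\Sigma$ by subgroups of finite index in $\Lambda_f$. Decomposing into characters, we see that (3) says that $Q_P\geq0$ at all torsion points of $\T_{W(f)}$. These are dense, and the condition $Q_P\geq0$ is closed.
\end{proof}

\section{Vanishing on a subtorus}
In this section $g\geq10$ and $m=g-3$.

\subsection{Rank two bundles}
By the Brill--Noether theorem \cite{GH80}, the curves in a dense open subset of $\mathcal T$ have the following properties:
\begin{enumerate}
\item every line bundle $B$ satisfies $h^0(B)h^1(B)\leq g$;
\item the effective divisors $Z$ of degree $d$ with $h^0(Z)=r+1$ and $h^0(K-Z)=j$ form a family of dimension at most $d-rj$.
\end{enumerate}
We call such curves {\bf Brill--Noether general}. For $V\subset H^0(K)$ we write $V(-Z)=V\cap H^0(K-Z)$.

\begin{defn}
A subspace $V\subset H^0(K)$ is {\bf good} if $\dim V=m$ and
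\begin{equation}\label{e-good}
d\geq a(d-m+a)
\end{equation}
whenever $Z$ is an effective divisor of degree $d\geq1$ and $1\leq a\leq\dim V(-Z)$.
\end{defn}

Taking $d=1$ and $a=m$, one sees that a good subspace has no base points.

\begin{lemma}\label{l-good}
A Brill--Noether general curve has a good subspace.
\end{lemma}
\begin{proof}
Only finitely many pairs $(d,a)$ are relevant. Fix one for which \eqref{e-good} fails. Consider the divisors $Z$ of degree $d$ with $h^0(K-Z)=j\geq a$, and put $r=d-g+j\geq0$. For each of them, $\dim V(-Z)\geq a$ is a Schubert condition on $V$ of codimension at least $a(a+3-j)$. As $Z$ varies, these Schubert varieties sweep out a set of codimension at least
$$a(a+3-j)-(d-rj)\geq a(a+3-j+r)-d=a(d-m+a)-d>0.$$
So a general $V$ of dimension $m$ is good.
\end{proof}

Cup product with $\mu\in H^1(K^{-1}\otimes P)$ maps $H^0(K)$ to $H^1(P)$. We study it through the extension defined by $\mu$, following \cite{GL86}. The argument that produces a subpencil is from \cite{PR88}.

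\begin{lemma}\label{l-van}
Let $C$ be Brill--Noether general, let $V$ be good, and let $P\in{\rm Pic}^0(C)$ and $0\neq\mu\in H^1(K^{-1}\otimes P)$.
\begin{enumerate}
\item If $P\neq\mathcal O$ and $\mu V=0$, then $P=\mathcal O(y-x)$ for some $x\neq y$.
\item If $P=\mathcal O$ and $\dim\mu V\leq1$, then $\mu V\subset H^0(K)^*$ is the annihilator of $H^0(K-x)$ for some $x\in C$. In particular $\mu V\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The class $\mu$ defines a non-split extension
$$0\to P\to\mathcal E\to K\to0,$$
whose coboundary is cup product with $\mu$. Let $U\subset H^0(\mathcal E)$ be the inverse image of $V$. In both cases $\dim U\geq m$. Consider the wedge product
$$\textstyle\bigwedge^2U\to H^0(K\otimes P).$$
The target has dimension at most $g$, while the Grassmannian of planes in $U$ has dimension at least $2m-4\geq g$. Hence the kernel contains a non-zero decomposable element. So two independent sections in $U$ lie in a line subbundle $A\subset\mathcal E$.

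Since $h^0(P)\leq1$, the map $A\to K$ is non-zero. Thus $A=K(-Z)$ and $\mathcal E/A=P(Z)$ for an effective divisor $Z$. Its degree $d$ is positive because the extension does not split. Put $a=\dim(U\cap H^0(A))\geq2$ and $b=m-a$. Then
$$\dim V(-Z)\geq a\qquad{\rm and}\qquad h^0(P(Z))\geq\dim U-a\geq b.$$
As $V$ has no base points, $b\geq1$. Riemann--Roch and Brill--Noether generality give $b(b+g-1-d)\leq g$, and \eqref{e-good} gives $d\geq a(d-b)$. Therefore
\begin{equation}\label{e-d}
b+g-1-\frac gb\ \leq\ d\ \leq\ b+\frac b{a-1}.
\end{equation}
In particular $g-1\leq b+g/b$, where $1\leq b\leq g-5$. The convex function $b+g/b$ is smaller than $g-1$ at $b=2$ and at $b=g-5$. Hence $b=1$ and $a=m-1$. By \eqref{e-d}, $Z$ is a single point $x$. Now $h^0(P(x))\geq1$, which proves (1).

In case (2), all sections of $K(-x)$ lift to $\mathcal E$, so $\mu H^0(K-x)=0$. The pairing $\int\mu\omega\wedge\omega'$ on $H^0(K)$ is symmetric. Thus $\mu V$ lies in the annihilator of $H^0(K-x)$, which is a line. If $\mu V=0$, then $\dim U=m+1$ and $h^0(\mathcal O(x))\geq2$, which is impossible.
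\end{proof}

\subsection{Choice of the subtorus}\label{s-torus}
We need a subtorus of $\mathbb J$ which avoids the bundles $\mathcal O(y-x)$ with $x\neq y$, and also their limiting directions at the origin.

By a theorem of Traizet \cite{Traizet08}, every flat $3$-torus contains a closed connected orientable embedded minimal surface of any given genus $\geq5$. Choose a minimal embedding $u:\Sigma\to\R^3/\Z^3$. Let $\xi_1,\xi_2,\xi_3\in H^1(\Sigma,\Z)$ be the classes of the components of $du$. They are linearly independent, because the components are harmonic and the surface is not flat. Thus loops on $u(\Sigma)$ span $H_1(\R^3/\Z^3,\R)$. Such loops can be pushed off the surface, so $u(\Sigma)$ is homologous to zero. Hence
$$\int_\Sigma\xi_i\wedge\xi_j=0\qquad\forall i,j.$$
We define
$$W_0=\Big\{\eta\in H^1(\Sigma,\R)\ \Big|\ \int\eta\wedge\xi_i=0,\ i=1,2,3\Big\}.$$
This is a rational subspace of dimension $2g-3$. For $\tau\in\mathcal T$, let $V_\tau=H^0(C_\tau,K)\cap(W_0\otimes\C)$. Let $u_\tau:C_\tau\to\R^3/\Z^3$ be the map obtained by integrating the harmonic representatives of the $\xi_i$.

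\begin{lemma}\label{l-tau}
There is $\tau_0\in\mathcal T$ such that $C_{\tau_0}$ is Brill--Noether general, $V_{\tau_0}$ is good, and $u_\tau$ is an embedding for all $\tau$ near $\tau_0$.
\end{lemma}
\begin{proof}
The set of $\tau$ for which $u_\tau$ is an embedding is open, and it contains the conformal structure induced by $u$. It therefore suffices to show that $V_\tau$ is good outside a proper closed analytic subset of $\mathcal T$.

Let $\mathcal Z\subset\mathcal T\times H^1(\Sigma,\C)^3$ be the set of $(\tau,\eta_1,\eta_2,\eta_3)$ for which
$$\Big\{\omega\in H^0(C_\tau,K)\ \Big|\ \int\omega\wedge\eta_i=0,\ i=1,2,3\Big\}$$
is not good. Each of the finitely many ways of failing to be good defines a degeneracy locus, either on $\mathcal T\times H^1(\Sigma,\C)^3$ or on a relative symmetric product of the universal curve over it. By the proper mapping theorem, $\mathcal Z$ is closed and analytic. For the same reason its fibers $\mathcal Z_\tau$ are Zariski closed. Moreover, $\mathcal Z$ is invariant under the mapping class group.

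Suppose that $\xi=(\xi_1,\xi_2,\xi_3)$ lies in $\mathcal Z_\tau$ for every $\tau$. The mapping class group surjects onto ${\rm Sp}(2g,\Z)$, which is Zariski dense in ${\rm Sp}(2g,\C)$. So every $\mathcal Z_\tau$ contains the ${\rm Sp}(2g,\C)$-orbit of $\xi$. By Witt's theorem, this orbit consists of all independent triples spanning an isotropic subspace. In particular it contains all independent triples in $H^{0,1}(C_\tau)$. Their annihilators are all the subspaces of codimension $3$ in $H^0(C_\tau,K)$. This contradicts Lemma \ref{l-good}.
\end{proof}

\subsection{A uniform estimate}
Fix $\tau_0$ as in Lemma \ref{l-tau} and let $V=V_{\tau_0}$. We represent a neighborhood of $\tau_0$ by a smooth family of complex structures and conformal metrics on $\Sigma$. Let $E$ be a Hermitian vector space of dimension $m$, and let $\alpha_0\in H^0(C_{\tau_0},K)\otimes E$ be a form whose components are a basis of $V$.

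\begin{lemma}\label{l-est}
There is a constant $M\geq1$ with the following property. Let $\beta\in H^0(C_\tau,K)\otimes E$, with $(\tau,\beta)$ sufficiently close to $(\tau_0,\alpha_0)$. Then
$$\|\db v\|\leq M\,\|\db v-\mu\beta\|$$
for every $P\in\T_{W_0}$, every smooth section $v$ of $P\otimes E$, and every harmonic $P$-valued Beltrami differential $\mu$ on $C_\tau$.
\end{lemma}
\begin{proof}
By the triangle inequality, it is enough to bound $\|\mu\|$ by a uniform multiple of $\|\db v-\mu\beta\|$. Suppose that this is impossible. Then there are sequences with
$$(\tau_k,\beta_k)\to(\tau_0,\alpha_0),\qquad\|\mu_k\|=1,\qquad\|\db v_k-\mu_k\beta_k\|\to0,$$
where $\mu_k$ and $v_k$ have values in $P_k\in\T_{W_0}$. We pass to subsequences freely. Since $\T_{W_0}$ is compact, we may assume that $P_k\to P\in\T_{W_0}$. We view $P_k$ as the bundle $P$ with its connection changed by $2\pi i\eta_k$. Here $\eta_k\to0$ is a real form, harmonic on $C_{\tau_0}$, with class in $W_0$.

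The $\mu_k$ solve elliptic equations whose coefficients converge smoothly. So we may assume that they converge smoothly to a non-zero harmonic $P$-valued Beltrami differential $\mu$ on $C_{\tau_0}$. Likewise, we may assume that orthonormal bases of the spaces $H_k=H^0(C_{\tau_k},K\otimes P_k^{-1})$ converge to an orthonormal basis of a subspace
$$H\subset H^0(C_{\tau_0},K\otimes P^{-1}),\qquad\dim H=\dim H_k\geq g-1.$$
For $\omega_k\in H_k$, Stokes' theorem gives $\int\db v_k\wedge\omega_k=0$. In the limit, $\int\mu\alpha_0\wedge\omega=0$ for all $\omega\in H$. That is, $\mu V$ annihilates $H$ under Serre duality.

Assume first that $P\neq\mathcal O$. Then $H=H^0(K\otimes P^{-1})$, so $\mu V=0$. By Lemma \ref{l-van}, $P=\mathcal O(y-x)$ with $x\neq y$. Since $P\in\T_{W_0}$, formula \eqref{e-abel} gives $u_{\tau_0}(x)=u_{\tau_0}(y)$. This is impossible as $u_{\tau_0}$ is injective.

Assume now that $P=\mathcal O$. Then $\dim\mu V\leq1$, and Lemma \ref{l-van} gives $H=H^0(K-x)$ for some $x$. In particular $\dim H_k=g-1$, so that $\eta_k\neq0$. We may assume that $\eta_k/\|\eta_k\|$ converges to a real harmonic form $\eta\neq0$ with class in $W_0$. Any $\omega_k\in H_k$ satisfies $d\omega_k=2\pi i\,\eta_k\wedge\omega_k$, whence $\int\eta_k\wedge\omega_k=0$. Therefore
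$$\int\eta\wedge\omega=0\qquad\forall\omega\in H^0(K-x).$$
So there is a real tangent vector $w$ at $x$ with $\int\eta\wedge\omega=\omega(w)$ for all $\omega\in H^0(K)$. As $\eta$ is real, the same identity holds for all harmonic forms, and $w\neq0$ because $\eta\neq0$. Applying it to the harmonic representatives of the $\xi_i$ gives $du_{\tau_0}(w)=0$. This is impossible as $u_{\tau_0}$ is an immersion.
\end{proof}

\section{Proofs of Theorems \ref{T-1} and \ref{T-2}}
We keep the notation of the previous section, and fix $n$ with $2m\leq n\leq2g-3$. Write $\R^n=\C^m\oplus\R^{n-2m}$, with complex coordinates $z_1,\dots,z_m$ on the first summand. There is an orthogonal decomposition
$$\C^n=E\oplus\bar E\oplus F,$$
where $E$ is spanned by the $\partial/\partial z_i$ and $F$ is the complexification of $\R^{n-2m}$. Choose a basis $\omega_1,\dots,\omega_m$ of $V$, and put $\alpha_0=\sum\omega_i\,\partial/\partial z_i$. This form has no zeros.

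For $\rho\in W_0\otimes\R^n$, let $\alpha(\tau,\rho)$ be the $(1,0)$-part of the harmonic representative of $\rho$ on $C_\tau$. The class $\rho_0$ of $(\omega_1,\dots,\omega_m,0)$ lies in $W_0\otimes\R^n$, and $\alpha(\tau_0,\rho_0)=\alpha_0$. The periods of $\rho_0$ need not form a lattice.

\begin{lemma}\label{l-ift}
For every $\rho$ near $\rho_0$ there is a unique $\tau(\rho)$ near $\tau_0$ such that $\alpha_\rho=\alpha(\tau(\rho),\rho)$ satisfies $\alpha_\rho\cdot\alpha_\rho=0$. It depends smoothly on $\rho$.
\end{lemma}
\begin{proof}
The product $\Phi(\tau,\rho)=\alpha(\tau,\rho)\cdot\alpha(\tau,\rho)$ is a smooth section of the bundle with fibers $H^0(C_\tau,K^2)$, and $\Phi(\tau_0,\rho_0)=0$. The rank of this bundle equals $\dim\mathcal T$. By the implicit function theorem, it suffices to show that the derivative of $\Phi(\cdot,\rho_0)$ at $\tau_0$ is injective.

Write the harmonic representative of $[\omega_i]$ on $C_\tau$ as $a_i+\bar b_i$, with $a_i,b_i$ holomorphic. Then $\Phi(\tau,\rho_0)=\sum a_ib_i$. Deform $\tau_0$ by the Beltrami differential $t\mu$, with $t$ real. The $(0,1)$-part of $\omega_i$ becomes $-t\mu\omega_i+O(t^2)$. Hence $b_i=-tc_i+O(t^2)$, where $\bar c_i$ is the harmonic part of $\mu\omega_i$, and the derivative of $\Phi$ is $-\sum\omega_ic_i$. If this vanishes, then pairing with $\mu$ gives
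$$0=\sum\int\mu\omega_i\wedge c_i=\sum\int\bar c_i\wedge c_i.$$
So all the $c_i$ vanish, that is, $\mu V=0$. By Lemma \ref{l-van}(2), the class of $\mu$ is zero.
\end{proof}

For $\rho$ near $\rho_0$ the form $\alpha_\rho$ has no zeros. It defines Hermitian forms $Q_P$ by \eqref{e-Q}, whether or not the periods of $\rho$ form a lattice.

\begin{lemma}\label{l-stab}
If $\rho$ is sufficiently close to $\rho_0$, then $Q_P\geq0$ for all $P\in\T_{W_0}$.
\end{lemma}
\begin{proof}
Let $\alpha=\alpha_\rho$, let $\beta$ be its $E$-component, and put $\epsilon=1/(4M^2)$. We take $\rho$ so close to $\rho_0$ that Lemma \ref{l-est} applies to $(\tau(\rho),\beta)$, and that $|\alpha-\beta|\leq\epsilon|\alpha|$ everywhere.

Let $s$, $\mu$ and $\nu$ be as in Lemma \ref{l-gauge}, and use subscripts for components in $E$ and $F$. Put $N=\|\db s\|=\|\db\bar s\|$. The conjugate of the $\bar E$-component of $s$ is $(\bar s)_E$, so
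$$N^2=\|\db s_E\|^2+\|\db(\bar s)_E\|^2+\|\db s_F\|^2.$$
Since $\mu\alpha=p\db s$, we have $\|\mu\beta\|\leq\|\mu\alpha\|\leq N$ and
$$\langle\db s_E,\mu\beta\rangle=\langle\db s,\mu\beta\rangle=\|\mu\alpha\|^2-\langle\db s,\mu(\alpha-\beta)\rangle.$$
The last term has absolute value at most $\epsilon N^2$. By Lemma \ref{l-est},
$$M^{-2}\|\db s_E\|^2\leq\|\db s_E-\mu\beta\|^2\leq\|\db s_E\|^2-\|\mu\alpha\|^2+2\epsilon N^2.$$
The same argument for $\bar s$ and $P^{-1}\in\T_{W_0}$ gives
$$M^{-2}\|\db(\bar s)_E\|^2\leq\|\db(\bar s)_E\|^2-\|\nu\alpha\|^2+2\epsilon N^2.$$
Adding these inequalities and using $M\geq1$, we obtain
$$\tfrac12Q_P(s)=N^2-\|\mu\alpha\|^2-\|\nu\alpha\|^2\geq(M^{-2}-4\epsilon)N^2=0.$$
\end{proof}

The next step is the quadric deformation of Arezzo and Micallef \cite{AM00}.

\begin{lemma}\label{l-nonhol}
Every neighborhood of $\rho_0$ in $W_0\otimes\R^n$ contains a non-empty open set on which $\alpha_\rho$ does not satisfy \eqref{e-hol}.
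\end{lemma}
\begin{proof}
Since $m\geq7$, we have $m(m+1)/2>3m+6=h^0(K^2)$. So there is a non-zero symmetric matrix $(q_{ij})$ with $\sum q_{ij}\omega_i\omega_j=0$. For small real $t$, let $L_t$ be the positive symmetric endomorphism of $\R^n$ defined by
$$|L_tx|^2=|x|^2+t\,{\rm Re}\sum q_{ij}z_iz_j.$$
Then $\alpha(\tau_0,L_t\rho_0)=L_t\alpha_0$, and
$$L_t\alpha_0(x)\cdot L_t\alpha_0(y)=\frac t2\sum q_{ij}\,\omega_i(x)\,\omega_j(y)\qquad\forall x,y\in\Sigma.$$
This vanishes for $x=y$, so $\tau(L_t\rho_0)=\tau_0$. For $t\neq0$ it does not vanish identically, because the $\omega_i$ are independent. Thus \eqref{e-hol} fails at $L_t\rho_0$, and its failure is an open condition on $\rho$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T-1} and \ref{T-2}(2)]
Every $n\geq14$ satisfies $2g-6\leq n\leq2g-3$ for some $g\geq10$, and if $n\geq17$ is odd we may take $n=2g-3$. Fix such $g$ and $n$, and a lattice $\Lambda\subset\R^n$.

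By the three lemmas above, there is a non-empty open set of $\rho\in W_0\otimes\R^n$ for which:
\begin{enumerate}
\item $\alpha_\rho$ has no zeros, $\alpha_\rho\cdot\alpha_\rho=0$, and \eqref{e-hol} fails;
\item $Q_P\geq0$ for all $P\in\T_{W_0}$;
\item $u_{\tau(\rho)}$ is an embedding.
\end{enumerate}
The space $W_0$ is rational of dimension at least $n$. So we may choose $\rho$ in this open set with linearly independent components and with all its periods in $\Lambda\otimes\mathbb Q$. These periods form a lattice $\Lambda'$ commensurable with $\Lambda$.

By (1), integrating $\alpha_\rho+\bar\alpha_\rho$ gives a conformal harmonic immersion
$$f:C_{\tau(\rho)}\to\R^n/\Lambda'.$$
It is full, minimal and not holomorphic. Since $W(f)\subset W_0$, its lift is stable by (2) and Lemma \ref{l-F}.

If $n=2g-3$, then $W(f)=W_0$, and this space contains the integral classes $\xi_i$. Hence, up to a translation, $u_{\tau(\rho)}$ is the composition of $f$ with a homomorphism $\R^n/\Lambda'\to\R^3/\Z^3$. By (3), $f$ and $\hat f$ are embeddings. This proves Theorem \ref{T-2}(2).

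Finally, choose an integer $k>0$ with $k\Lambda\subset\Lambda'$. Then $\hat f/k$ is $\Lambda$-periodic, which proves Theorem \ref{T-1}.
\end{proof}

For the remaining statement we show that a subtorus of codimension at most $2$ cannot avoid the bundles $\mathcal O(y-x)$.

\begin{proof}[Proof of Theorem \ref{T-2}(1)]
Now $g$ is arbitrary, and $f$ is a full minimal immersion with stable lift and $n\geq2g-2$. Let $\alpha=\partial f$. If $g=1$, then $\alpha$ is a constant isotropic vector times a $1$-form, so \eqref{e-hol} holds. Assume that $g\geq2$.

Fix $x_0\in\Sigma$ and consider the continuous map
$$\Sigma\to\mathbb J/\T_{W(f)},\qquad x\mapsto\mathcal O(x-x_0).$$
Its target is a torus of dimension at most $2$. Suppose that it were injective outside a finite set. By invariance of domain, the complement of that set would be homeomorphic to an open subset of a $2$-torus. This is impossible, since its intersection form has rank $2g>2$. Thus for infinitely many $x$ there is a point $y\neq x$ with $P=\mathcal O(y-x)\in\T_{W(f)}$.

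Fix such $x$ and $y$, and let $\sigma$ be a meromorphic section of $P$ with divisor $y-x$. In a coordinate disc centered at $x$, write $\alpha=a(z)\,dz$. Let $\psi$ be a smooth function supported in the disc and equal to $1$ near $x$. Then
$$s=\sigma\cdot\big(a(0)-\psi a\big)$$
is a smooth section of $P\otimes\C^n$. We have $\db s=-\sigma(\db\psi)a$, so $p\db s=\db s$. By Lemma \ref{l-F} and \eqref{e-Q},
$$0\leq\tfrac12Q_P(s)=-\|\bar p\partial s\|^2.$$
Hence $\alpha\cdot\partial s=0$. Since $a\cdot a=a\cdot a'=0$, this reads $(\alpha\cdot a(0))\,\partial\sigma=0$ away from $x$. The meromorphic form $\partial\sigma$ is non-zero, as it has a double pole at $x$. Therefore $\alpha(x)\cdot\alpha(x')=0$ for all $x'\in\Sigma$.

For fixed $x'$, this product is a holomorphic $1$-form in $x$ with infinitely many zeros. It vanishes identically, so \eqref{e-hol} holds and $f$ is holomorphic.
\end{proof}

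\end{document}
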